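\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,mathrsfs,a4wide}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{problem}[thm]{Problem}
\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\Gm}{\mathbf G_{\mathrm m}}
\newcommand{\g}{\mathfrak g}
\newcommand{\cG}{\mathcal G}
\newcommand{\cF}{\mathcal F}
\newcommand{\cP}{\mathcal P}
\newcommand{\fX}{\mathfrak X}
\newcommand{\bO}{\mathbf O}
\newcommand{\bT}{\mathbf T}
\newcommand{\bV}{\mathbf V}
\newcommand{\bb}{\mathsf b}
\newcommand{\val}{\operatorname{val}}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\Gr}{\mathbf{Gr}}

\title{Limit canonical series: a short proof and a correction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Amini, Esteves and Garcez described the limits of canonical series along all degenerations to a nodal curve whose branches over the nodes are in general position. We show that their statement fails for a hyperelliptic degeneration in genus three, wherever the branches lie. It becomes true when general position is allowed to depend on the leading coefficients of the degeneration, and we prove it in this form by one induction on the edges of the dual graph. We also give short constructions of the canonical fan and of a projective variety parameterizing all the limits.
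\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Overview}
Let $X$ be a connected nodal projective curve of genus $g>0$ over an algebraically closed field $k$ of characteristic zero. We are concerned with the following question.

\begin{problem}
Which spaces of differentials on the components of $X$ are limits of canonical series of smooth curves, and how do they depend on the degeneration?
\end{problem}

For general branches over the nodes, the answer is due to Eisenbud and Harris \cite{EH} when $X$ is of compact type, and to Esteves and Medeiros \cite{EM} when $X$ has two components. Esteves and Salehyan \cite{ES} treated regular smoothings of curves whose components meet pairwise. Amini, Esteves and Garcez \cite{AEG} consider all dual graphs. Their main results, Theorems~8.5 and~10.2, assert that for general branches the limits along \emph{every} degeneration are given by explicit formulas, and that the spaces so obtained form a projective variety parameterizing all limits.

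\emph{We do not prove these two theorems as stated, because they are false.} Theorem~\ref{thm:counter} is an explicit counterexample to both. The trouble is an exchange of quantifiers: every degeneration direction is good for general branches, but general branches need not be good for every direction. Theorem~\ref{thm:main} gives all the conclusions of \cite[Thm.~8.5]{AEG} with the quantifiers in the right order. Theorem~\ref{thm:all} gives cases where the original statement survives unchanged. Theorem~\ref{thm:variety} recovers the fan of \cite{AEG} and corrects the variety.

Two observations make the proofs short.

\smallskip
$\bullet$ We impose the conditions on a limit one at a time, \emph{from the top level down}. When a gluing condition is reached, no zero has yet been imposed on its lower component, so a differential with a single pole shows that the condition is independent of the earlier ones. This replaces the two realizability theorems of \cite{AEG}.

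\smallskip
$\bullet$ Limit series and residue spaces are both \emph{initial subspaces}. Their dimensions, the tiling of the simplex and the semicontinuity behind the fan can then be read off Pl\"ucker coordinates. This replaces the squashing process of \cite{AEG} and the appeals to the companion papers \cite{AE,AEGr}.

\smallskip
No result of these three papers is used in our proofs.

\subsection{Tropicalization and limit canonical series}
Let $G=(V,E)$ be the dual graph of $X$ and $\E$ its set of arrows, two for each edge. We write $a=uv$ for an arrow with tail $u$ and head $v$, and $\bar a$ for its reverse. The arrows with tail in $I\subseteq V$ form the set $\E_I$. Quantities indexed by edges are also indexed by their arrows. Let $C_v$ be the normalized components, $\g(v)$ their genera, and $p^a\in C_u$ the branch corresponding to $a=uv$. For $q\in\R^V$, put $q(I)=\sum_{v\in I}q(v)$.

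Let $\Omega_v$ be the space of meromorphic differentials on $C_v$. Put $\Omega_I=\bigoplus_{v\in I}\Omega_v$, a subspace of $\Omega=\Omega_V$. For a finite-dimensional subspace $W$ of any direct sum indexed by $V$, put $\nu_W(I)=\dim\theta_I(W)$, where $\theta_I$ projects to the summands in $I$. A function $\varphi$ on subsets of $V$ is \emph{positive} if $\varphi(I)>0$ for $I\ne\emptyset$. It is \emph{simple} if $\varphi(I)+\varphi(I^c)>\varphi(V)$ for $I\neq\emptyset,V$. We call $W$ simple if $\nu_W$ is.

Let $K$ be an algebraically closed field, complete for a nontrivial valuation $\val$, with valuation ring $R$, residue field $k$ and value group $\Lambda\subseteq\R$. Fix a homomorphic section $r\mapsto t^r$ of $\val$. A \emph{smoothing} of $X$ is a flat proper curve $\fX$ over such an $R$, with special fiber $X$ and smooth generic fiber $\mathbf X$. By \cite[Thm.~4.11]{BPR}, this is the same as a curve tropicalizing to $X$ in the sense of \cite{AEG}.

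The relative dualizing sheaf gives, at the generic point of each $C_v$, a valuation $\val_v$ on $H=H^0(\mathbf X,\omega)$. If $\val_v(\alpha)\ge0$, then $\alpha$ has a reduction $\alpha|_v\in\Omega_v$. The \emph{limit canonical series} associated to $h\colon V\to\Lambda$ is
\[
W_h=\bigl\{\bigl((t^{-h(v)}\alpha)|_v\bigr)_{v\in V}\ :\ \alpha\in H,\ \val_v(\alpha)\ge h(v)\text{ for all }v\bigr\}\subset\Omega .
\]
The simple $W_h$ form the \emph{fundamental collection} of $\fX$.

Fix on each $C_v$ a rational function $\phi_v$ which is regular and \'etale at the branches, and use $\phi_v-\phi_v(p^a)$ as local parameter at $p^a$. At the node $e$, the smoothing has a formal equation $z_az_{\bar a}=\xi_e$, where $z_a$ and $z_{\bar a}$ reduce to these parameters to first order. The \emph{edge length} is $\ell_e=\val(\xi_e)$. The \emph{leading coefficient} $\rho_e\in k^\times$ is the reduction of $t^{-\ell_e}\xi_e$.

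\subsection{Level structures and expected limits}
Given $\ell\in\R_{>0}^E$, a function $h\colon V\to\R$ defines a \emph{slope-level pair} $(s,\pi)$. Here $\pi$ is the ordered partition of $V$ into the level sets of $h$, and
\[
s(a)=\bigl\lfloor (h(u)-h(v))/\ell_a\bigr\rfloor\qquad\text{for }a=uv .
\]
The arrow $a=uv$ is \emph{upward}, \emph{horizontal} or \emph{downward} according as $h(u)>h(v)$, $h(u)=h(v)$ or $h(u)<h(v)$. Thus the top level is where $h$ is smallest. We have $s(a)+s(\bar a)\in\{0,-1\}$, and $a$ is \emph{integer} if this sum is $0$.

The \emph{residue space} $\cG_\pi\subseteq k^\E=\bigoplus_v k^{\E_v}$ consists of the $\psi$ such that:
\begin{itemize}
\item[(R1)] $\psi_a=0$ for $a$ downward;
\item[(R2)] $\sum_{a\in\E_v}\psi_a=0$ for each $v$;
\item[(R3)] $\psi_a+\psi_{\bar a}=0$ for $a$ horizontal;
\item[(R4)] for each level $n$ and each connected component $\Xi$ of the subgraph $G_{<n}$ induced on $\{h<n\}$, the $\psi_a$ with tail of level $n$ and head in $\Xi$ sum to zero.
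\end{itemize}
Put $\gamma_\pi=\nu_{\cG_\pi}$. The function $\eta=\eta_{s,\pi}$ of \cite{AEG} is
\[
\eta(I)=\gamma_\pi(I)+\g(I)+\sum_{a=uv,\ u\in I,\ v\notin I}s^+(a),\qquad
s^+(a)=\begin{cases}s(a)+1&\text{if }s(a)<0,\\ s(a)&\text{otherwise.}\end{cases}
\]

Let $L_{s,v}=\omega_{C_v}\bigl(\sum_{a\in\E_v}(1+s(a))p^a\bigr)$. For $\beta\in\bigoplus_v H^0(L_{s,v})$, let $\Res(\beta)\in k^\E$ be its vector of residues at the branches. Let $\lambda_a(\beta)$ be its coefficient of $z^{-s(a)-1}dz$ at $p^a$, where $z$ is the local parameter. The \emph{expected limit} $W_{s,\pi}(\rho)$ is the space of those $\beta$ with $\Res(\beta)\in\cG_\pi$ which satisfy the \emph{gluing conditions}
\begin{equation}\label{eq:glue}
\lambda_a(\beta)+\rho_a^{s(a)}\lambda_{\bar a}(\beta)=0\qquad\text{for each integer upward arrow }a .
\end{equation}

\subsection{Characterization theorem}
Keep $G$, the $C_v$ and the $\phi_v$ fixed. Let $\cP$ be the irreducible variety of all configurations $p=(p^a)$ of distinct branches at which the $\phi_v$ are regular and \'etale.

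\begin{thm}\label{thm:main}
There is an open set $\bO\subseteq\cP\times\Gm^E$, meeting $\cP\times\{\rho\}$ for every $\rho\in\Gm^E(k)$, such that the following holds for each smoothing with $(p,\rho)\in\bO$ and each $h\colon V\to\Lambda$, with slope-level pair $(s,\pi)$.
\begin{enumerate}
\item If $\eta\ge0$, then $W_h=W_{s,\pi}(\rho)$ and $\nu_{W_h}(I)=\min_{J\supseteq I}\eta(J)$.
\item $W_h$ is simple if and only if $\eta$ is positive and simple.
\item If $\eta$ is positive, then $\lambda_a\neq0$ on $W_h$ for each integer upward $a$. So \eqref{eq:glue} is the only gluing that $W_h$ satisfies.
\end{enumerate}
\end{thm}

Thus for every $\rho$ the description holds for general branches. Also, for general branches it holds for all $\rho$ in the dense open set $\bO_X=\{\rho:(p,\rho)\in\bO\}$. In both readings, the edge lengths and the higher-order terms of the smoothing are arbitrary. From now on, we say that the branches are \emph{general} if $\bO_X\neq\emptyset$.

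\begin{thm}\label{thm:all}
For general branches, \textup{(1)--(3)} hold with no condition on $\rho$ if $\ell$ avoids a certain finite union of rational hyperplanes, or if $G$ is a tree, or if $|V|\le2$.
\end{thm}

Theorems~8.3 and~8.5 of \cite{AEG} claim this for all $G$ and all $\ell$.

\begin{thm}\label{thm:counter}
Let $X$ be any curve consisting of a smooth rational curve $C_v$ and two disjoint smooth curves $C_w$, $C_u$ of genus one, which meet $C_v$ in two nodes and one node, respectively. Then $X$ has a smoothing for which both implications in \textup{(2)} fail. Moreover, its fundamental collection has a member which is not an expected limit for any gluing.
\end{thm}

\subsection{Canonical fan and variety of limit canonical series}
Let $\Delta_g=\{q\in\R_{\ge0}^V:q(V)=g\}$. The hyperplanes $q(I)=n$, for $n\in\mathbb Z$ and $I\neq\emptyset,V$, cut it into closed chambers called \emph{bricks}. The base polytope of a subspace $W$ is
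\[
P_W=\{q\in\R^V: q(V)=\dim W,\ q(I)\le\nu_W(I)\text{ for all }I\}.
\]
We will see that each brick $B$ lies in $P_W$ for exactly one member $W$ of the fundamental collection, and that each member occurs. Recording the orbits of these spaces under $\bT=\Gm^V/\Gm$ gives a point $[\fX]$ of a projective variety $Q=\prod_B\Gr^B/\bT$; see Section~\ref{sec:variety}. Let $\mathfrak S_\ell$ be the set of slope-level pairs defined by $\ell$ and some $h\in\R^V$ for which $\eta$ is positive and simple.

\begin{thm}\label{thm:variety}
\begin{enumerate}
\item There is a rational fan $\Sigma$ with support $\R^E_{\ge0}$ such that $\ell,\ell'\in\R^E_{>0}$ lie in the relative interior of the same cone if and only if $\mathfrak S_\ell=\mathfrak S_{\ell'}$.
\item For any position of the branches, the set $\bV$ of the points $[\fX]$ of all smoothings of $X$ is closed in $Q$, hence projective.
\item Let the branches be general. For each $\sigma\in\Sigma$ meeting $\R^E_{>0}$, the expected limits define a morphism $\Phi_\sigma\colon\bO_X\to\bV$, with $[\fX]=\Phi_\sigma(\rho)$ whenever $\ell\in\mathring\sigma$ and $\rho\in\bO_X$. The images $\bV_\sigma$ satisfy $\overline{\bV}_\tau\supseteq\bV_\sigma$ for $\tau\subseteq\sigma$.
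\end{enumerate}
\end{thm}

In \cite[Thm.~10.2]{AEG}, the maps $\Phi_\sigma$ are claimed to be defined on all of $\Gm^E$ and to cover $\bV$. For the curves of Theorem~\ref{thm:counter}, even the closures of their images do not cover $\bV$. We do not give explicit formulas for the remaining points.

\subsection{Related work}
The expected limits, the function $\eta$, the fan and the use of bricks as stability chambers are all due to \cite{AEG}. So are the strategy of comparing dimensions, the use of non-Weierstrass points, and the limiting argument for Theorem~\ref{thm:variety}(3). The announcement of that work in \cite{AE} speaks of general directions of degeneration, in agreement with Theorem~\ref{thm:main}.

Condition (R4) was discovered in \cite{BCGGM}, and its derivation from the residue theorem on a skeleton is from \cite{TT}. Lemma~\ref{lem:res} is essentially \cite[Thms.~1.1 and~6.1]{AEGr}. Lemmas~\ref{lem:jets} and~\ref{lem:tiling} reprove results of \cite{AE}, from the viewpoint of Kapranov \cite{Kap}. Cutting a polymatroid by generic hyperplanes is a classical device; see Lov\'asz \cite{Lov}. Behind the counterexample is a theorem of Coppens and Gatto \cite{CG}, see also \cite[\S1.2]{EM}: on a general curve with two components meeting twice, any smooth point is a limit of Weierstrass points along a suitable smoothing.

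\section{Tropicalization}

\subsection{Initial subspaces}
Let $\mathcal N=\bigsqcup_v\mathcal N_v$ be a finite set and $L\subseteq K^{\mathcal N}$ a subspace of dimension $d$. For each $d$-element subset $\bb\subseteq\mathcal N$, let $\delta_\bb$ be the corresponding Pl\"ucker coordinate of $L$, and put $q_\bb(v)=|\bb\cap\mathcal N_v|$. For $h\colon V\to\Lambda$, let $t^{-h}$ multiply the $v$-th block of coordinates by $t^{-h(v)}$. The \emph{initial subspace} $L_h\subseteq k^{\mathcal N}$ is the reduction of $t^{-h}L\cap R^{\mathcal N}$.

\begin{lemma}\label{lem:initial}
The space $L_h$ has dimension $d$, and is the specialization of $t^{-h}L$ in the Grassmannian. Its nonzero Pl\"ucker coordinates are indexed by the $\bb$ which minimize $\val(\delta_\bb)-\langle h,q_\bb\rangle$.
\end{lemma}

\begin{proof}
The Pl\"ucker coordinates of $t^{-h}L$ are the $t^{-\langle h,q_\bb\rangle}\delta_\bb$. Choose a minimizer $\bb$, and write $t^{-h}L$ as the row space of a matrix with the identity in the columns $\bb$. All its maximal minors are in $R$, hence so are its entries. Its rows are then an $R$-basis of $t^{-h}L\cap R^{\mathcal N}$, and we reduce them.
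\end{proof}

For $W\subseteq k^{\mathcal N}$, the rank $\nu_W(I)$ is the maximum of $q_\bb(I)$ over the nonzero Pl\"ucker coordinates of $W$. By the greedy algorithm \cite{Edm}, $P_W$ is the convex hull of these $q_\bb$. So $q(I)$ ranges from $\dim W-\nu_W(I^c)$ to $\nu_W(I)$ on $P_W$. In particular, $P_W$ has dimension $|V|-1$ if and only if $W$ is simple.

\subsection{Expansions of differentials}
We use the standard local description of a smoothing \cite[\S2]{BL}. The points of $\mathbf X$ reducing to a smooth point of $X$ on $C_u$ form an open disc. Those reducing to the node of an arrow $a=uv$ form an open annulus. On these, $\alpha\in H$ has expansions
\[
\alpha=\sum_{n\ge0}c_nz^n\,dz\qquad\text{and}\qquad\alpha=\sum_{n\in\mathbb Z}c_{a,n}z_a^n\,\frac{dz_a}{z_a}.
\]
In both cases $\val_u(\alpha)$ is the minimum of the valuations of the coefficients. If it is nonnegative, reducing the coefficients gives the expansion of $\alpha|_u$. From $z_az_{\bar a}=\xi_a$ we get
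\begin{equation}\label{eq:coef}
c_{a,-n}=-\xi_a^{\,n}\,c_{\bar a,n}.
\end{equation}
Finally, the residue theorem \cite[Thm.~3.1.1]{TT} says that $\sum_{a\in\E_u}c_{a,0}=0$ for each $u$.

Choose a smooth point of $X$ on each $C_v$, a coordinate on its disc, and an integer $M\ge 2g-1$. Let $j\colon H\to(K^M)^V$ record the first $M$ coefficients on each of these discs.

\begin{lemma}\label{lem:jets}
Taking the first $M$ Taylor coefficients maps $W_h$ isomorphically onto $j(H)_h$, preserving the function $\nu$. In particular, $\dim W_h=g$.
\end{lemma}

\begin{proof}
Let $\alpha\ne0$. By Weierstrass preparation, the first $n$ with $\val(c_n)=\val_v(\alpha)$ is the number of zeros of $\alpha$ in the disc, which is at most $2g-2$. So $\val_v(\alpha)$ is the least valuation of a coordinate in the $v$-th block of $j(\alpha)$. Hence $\val_v(\alpha)\ge h(v)$ for all $v$ if and only if $t^{-h}j(\alpha)$ is integral. In that case, $(t^{-h(v)}\alpha)|_v$ vanishes if and only if the $v$-th block reduces to zero. Now apply Lemma~\ref{lem:initial}.
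\end{proof}

\section{Residue conditions}

Let $\cF\subseteq K^\E$ be the space of flows, that is, of the $\psi$ with $\psi_{\bar a}=-\psi_a$ for all $a$ and $\sum_{a\in\E_v}\psi_a=0$ for all $v$. Its dimension is the first Betti number $b_1(G)=g-\g(V)$.

\begin{lemma}\label{lem:res}
If $h$ induces $\pi$, then $\cG_\pi=\cF_h$. In particular, $\dim\cG_\pi=b_1(G)$.
\end{lemma}

\begin{proof}
Let $\psi\in\cF$ with $t^{-h}\psi$ integral. Then $\val(\psi_a)\ge\max(h(u),h(v))$ for $a=uv$, so the reduction of $t^{-h}\psi$ satisfies (R1). It clearly satisfies (R2) and (R3). For (R4), the net flow into $\Xi$ is zero, and the arrows entering $\Xi$ have tails of level at least $n$. After dividing by $t^n$ and reducing, only those of level $n$ remain. So $\cF_h\subseteq\cG_\pi$.

Each of the equations (R1)--(R4) involves arrows with tails in only one level. Those of level $n$ define the flows on the graph obtained from $G_{\le n}$ by contracting each component of $G_{<n}$ to a point. These flows form a space of dimension $b_1(G_{\le n})-b_1(G_{<n})$. Summing over $n$ gives $\dim\cG_\pi=b_1(G)=\dim\cF_h$.
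\end{proof}

\begin{prop}\label{prop:incl}
For each smoothing and each $h\colon V\to\Lambda$, we have $W_h\subseteq W_{s,\pi}(\rho)$.
\end{prop}

\begin{proof}
Let $\beta\in W_h$ come from $\alpha$. The expansions on discs show that $\beta$ is regular away from the branches. Let $a=uv$. For $n>s(a)$, Equation~\eqref{eq:coef} gives $\val(c_{a,-n})\ge n\ell_a+h(v)>h(u)$. So $\beta_u\in H^0(L_{s,u})$. If $a$ is integer, then $h(u)=h(v)+s(a)\ell_a$; multiplying \eqref{eq:coef} for $n=s(a)$ by $t^{-h(u)}$ and reducing gives \eqref{eq:glue}. Finally, $(c_{a,0})_a$ is a flow, so $\Res(\beta)\in\cF_h=\cG_\pi$.
\end{proof}

\section{Expected limits}

This section contains the dimension count. It is convenient to allow slightly more general slopes. A \emph{pair} $(s,\pi)$ consists of an ordered partition $\pi$ and a function $s\colon\E\to\mathbb Z$ which vanishes on horizontal arrows and satisfies
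\[
s(a)\ge0,\qquad m_a:=-1-s(\bar a)\ge0,\qquad s(a)+s(\bar a)\le0\qquad\text{for }a\text{ upward}.
\]
Integer arrows and $W_{s,\pi}(\rho)$ are defined as before.

\subsection{The equations}\label{sec:eqs}
Let $W^0$ be the space of $\beta\in\Omega$ with $\Res(\beta)\in\cG_\pi$ which have poles of order at most $1+s(a)$ at the $p^a$ for $a$ upward or horizontal, and no other poles. It does not depend on the downward branches. Polar parts of a differential on $C_v$ can be prescribed freely, provided the residues sum to zero. Hence, for $J\subseteq V$,
\begin{equation}\label{eq:W0}
\dim(W^0\cap\Omega_J)=b_1(G)-\gamma_\pi(J^c)+\g(J)+\sum_{a\in\E_J\text{ upward}}s(a).
\end{equation}

We cut $W_{s,\pi}(\rho)$ out of $W^0$ by a list of linear forms $f_1,\dots,f_r$, each with a \emph{support} $S_i\subseteq V$. Go through the upward arrows $a=uv$ \emph{in nondecreasing order of the level of the head $v$}. For each of them, list:
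\begin{itemize}
\item the first $m_a$ Taylor coefficients of $\beta_v$ at $p^{\bar a}$, in order, each with support $\{v\}$;
\item then, if $a$ is integer, the form \eqref{eq:glue}, with support $\{u,v\}$.
\end{itemize}
Let $W^i\subseteq W^0$ be the common kernel of $f_1,\dots,f_i$, so that $W^r=W_{s,\pi}(\rho)$. Since $f_i$ vanishes on $\Omega_J$ when $J\cap S_i=\emptyset$, a lower bound for $\dim(W^i\cap\Omega_J)$ is
\[
\chi_i(J)=\dim(W^0\cap\Omega_J)-\#\{n\le i: S_n\cap J\ne\emptyset\}.
\]
Put $\chi=\chi_r$.

\begin{lemma}\label{lem:chi}
For a slope-level pair, $\chi(J)=g-\eta(J^c)$, and $\eta$ is submodular.
\end{lemma}

\begin{proof}
Let $a=uv$ be upward. It gives exactly $s(a)$ forms, of which $m_a$ have support $\{v\}$. So its contribution to $\chi(J)$ is $m_a$ if $J\cap\{u,v\}=\{u\}$, is $-s(a)$ if $J\cap\{u,v\}=\{v\}$, and is $0$ otherwise. The contributions of its edge to $\eta(J^c)$ are the negatives of these. The remaining terms of $\chi(J)+\eta(J^c)$ add up to $b_1(G)+\g(V)=g$. Finally, $\gamma_\pi+\g$ is submodular, and so is the contribution of each edge to $\eta$, because $s(a)-m_a\ge0$.
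\end{proof}

\subsection{General position}

\begin{prop}\label{prop:count}
Let $(s,\pi)$ be a pair. The points $(p,\rho)\in\cP\times\Gm^E$ at which
\begin{equation}\label{eq:count}
\dim\bigl(W_{s,\pi}(\rho)\cap\Omega_I\bigr)=\max_{J\subseteq I}\chi(J)\qquad\text{for all }I\subseteq V
\end{equation}
form an open set which meets $\cP\times\{\rho\}$ for every $\rho$.
\end{prop}

\begin{proof}
The inequality $\ge$ holds everywhere. The left side is upper semicontinuous, being the dimension of the kernel of a map of vector bundles on $\cP\times\Gm^E$. This proves openness.

Fix $\rho$, and fix the upward and horizontal branches arbitrarily. We will choose the downward branches so that, for all $i$ and $I$,
\begin{equation}\tag{$*$}
f_i\text{ is nonzero on }W^{i-1}\cap\Omega_I,\qquad\text{or}\qquad W^{i-1}\cap\Omega_I\subseteq\Omega_{I\setminus S_i}.
\end{equation}

Let us see that this suffices. We show by induction on $i$ that for each $I$ there is $J\subseteq I$ with $\dim(W^i\cap\Omega_I)\le\chi_i(J)$. For $i=0$, take $J=I$. In the first case of $(*)$, the dimension drops by one while $\chi_{i-1}(J)$ drops by at most one, so the previous $J$ works. In the second case, $W^i\cap\Omega_I=W^{i-1}\cap\Omega_{I\setminus S_i}$. Take the set $J\subseteq I\setminus S_i$ given by induction for this space, and note that $\chi_i(J)=\chi_{i-1}(J)$.

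We now choose the branches, in the order of the list. Suppose we have reached $a=uv$, and let $W'$ be the space cut out so far. It does not depend on $p^{\bar a}$. In characteristic zero, the Wronskian shows that the nonzero members of a $d$-dimensional space of differentials have orders exactly $0,\dots,d-1$ at all but finitely many points. Choose $p^{\bar a}$ with this property for each of the spaces $\theta_v(W'\cap\Omega_I)$.

Then each successive Taylor coefficient of $\beta_v$ at $p^{\bar a}$ is nonzero on the subspace of $W'\cap\Omega_I$ where the preceding ones vanish, unless $\beta_v=0$ on that whole subspace. This is $(*)$ for the first $m_a$ forms. It is also $(*)$ for the gluing form when $u\notin I$: then $\beta_u=0$, so the form is a nonzero multiple of the next Taylor coefficient.

There remains the gluing form when $u\in I$. As $a$ is integer, $s(a)\ge1$. So there is a differential $\mu$ on $C_u$ whose only pole is at $p^a$, of order exactly $1+s(a)$. It has no residues, so extended by zero it lies in $W^0\cap\Omega_I$. The heads of $a$ and of all earlier arrows have level smaller than that of $u$. Therefore the earlier forms involve $\beta_u$ only through polar coefficients at branches other than $p^a$, and they vanish on $\mu$. The gluing form does not, since $\lambda_a(\mu)\ne0$ and $\lambda_{\bar a}(\mu)=0$.
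\end{proof}

\section{Limit canonical series}

Put $N=2g+2|E|$. Let $\bO$ be the set of $(p,\rho)$ at which \eqref{eq:count} holds for the finitely many pairs with $|s|\le N+1$. By Proposition~\ref{prop:count} and the irreducibility of $\cP$, it is open and meets each $\cP\times\{\rho\}$.

\begin{lemma}\label{lem:bound}
Let $(s,\pi)$ be the slope-level pair of $h$. If $\eta\ge0$, or if $W_h$ is simple, then $|s|\le N$. If $W_h$ is simple, then $\theta_v(W_h)\ne0$ for all $v$.
\end{lemma}

\begin{proof}
The last claim follows from $\nu_{W_h}(\{v\})>g-\nu_{W_h}(V\setminus\{v\})\ge0$ if $|V|>1$, and from $g>0$ otherwise. Let $a=uv$ be upward, so $0\le s(a)\le -s(\bar a)$. Put $I=\{w:h(w)\le h(v)\}$. All arrows leaving $I$ are downward, and $\bar a$ is one of them. If $\eta\ge0$, we get $0\le\eta(I)\le g+1+s(\bar a)$. If $W_h$ is simple, each $L_{s,w}$ has a nonzero section, so $0\le\sum_{w\in I}\deg L_{s,w}\le N+s(\bar a)$.
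\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemma~\ref{lem:bound}, we may assume $|s|\le N$. Put $W=W_{s,\pi}(\rho)$ and $\bar\eta(I)=\min_{J\supseteq I}\eta(J)$. By \eqref{eq:count} and Lemma~\ref{lem:chi}, we have $\dim(W\cap\Omega_{I^c})=g-\bar\eta(I)$. Thus
\begin{equation}\label{eq:rank}
\dim W=g-\bar\eta(\emptyset)\qquad\text{and}\qquad\nu_W(I)=\bar\eta(I)-\bar\eta(\emptyset).
\end{equation}

(1) If $\eta\ge0$, then $\bar\eta(\emptyset)=0$. So $\dim W=g$ and $\nu_W=\bar\eta$. By Proposition~\ref{prop:incl} and Lemma~\ref{lem:jets}, $W_h=W$.

(2) Suppose $W_h$ is simple. Then $\nu_W$ is positive, because $W\supseteq W_h$. By \eqref{eq:rank}, $\eta$ attains its minimum only at $\emptyset$, so $\eta$ is positive. By (1), $\bar\eta$ is simple. Since $\eta\ge\bar\eta$, with equality at $V$, so is $\eta$.

Conversely, let $\eta$ be positive and simple. Let $I\ne\emptyset,V$, and take $J\supseteq I$ and $J'\supseteq I^c$. If $J\cap J'\ne\emptyset$, then $\eta(J)+\eta(J')\ge g+\eta(J\cap J')>g$ by submodularity. Otherwise $J=I$ and $J'=I^c$, and the sum exceeds $g$ by simpleness. So $\nu_{W_h}=\bar\eta$ is simple.

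(3) Let $a=uv$ be integer and upward. Lower both $s(a)$ and $s(\bar a)$ by one. We get a pair $(s^a,\pi)$ whose expected limit is $W\cap\ker\lambda_a$, and whose function $\chi$ is obtained from that of $(s,\pi)$ by subtracting $1$ on the sets containing both $u$ and $v$. This function equals $g-1$ at $V$. At $J\ne V$ it is at most $g-\eta(J^c)\le g-1$. So $\dim(W\cap\ker\lambda_a)=g-1$ by \eqref{eq:count}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:all}]
The proof above uses only \eqref{eq:count}, for $(s,\pi)$ and the $(s^a,\pi)$, with $|s|\le N$. It holds for $\rho\in\bO_X$. So it is enough to show that its left side does not depend on $\rho$.

Rescaling the components by $c\in\Gm^V$ multiplies the gluing constant of $a=uv$ by $c_u/c_v$. It preserves $\cG_\pi$ if $c$ is constant on levels. So we are done if the integer upward arrows form a forest in the graph whose vertices are the levels. A cycle in that graph gives a relation $\sum\pm s(a)\ell_a=0$ with $1\le s(a)\le N$, and there are finitely many such hyperplanes. If $G$ is a tree, then $\cG_\pi=0$, and we may use all of $\Gm^V$.

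Finally, let $|V|\le2$. For $I\ne V$, the equations of $W_{s,\pi}(\rho)\cap\Omega_I$ do not involve $\rho$. For $I=V$, the differentials $\mu$ in the proof of Proposition~\ref{prop:count} show that, for every $\rho$, the gluing forms are independent on the space cut out by the other forms.
\end{proof}

\section{A special smoothing}\label{sec:counter}

\begin{proof}[Proof of Theorem~\ref{thm:counter}]
Let $K$ be the completed algebraic closure of $k((t))$, with $\val(t)=1$. Let $F_3\in k[x]$ be a monic cubic and $F_4\in k[x]$ a quartic with $F_4(0)=1$, both with simple roots. Consider the hyperelliptic curve of genus three
\[
\mathbf X:\qquad y^2=t^6F_3(t^{-2}x)\,(x-1)\,F_4(tx).
\]
We reduce this equation in three systems of coordinates:
\[
\begin{array}{lll}
x=t^{-1}x_w,\quad y=t^{-2}x_w^2\,y_w&\text{gives}&C_w:\ y_w^2=F_4(x_w),\\[2pt]
x,\ y\ \text{unchanged}&\text{gives}&C_v:\ y^2=x^3(x-1),\\[2pt]
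x=t^2x_u,\quad y=t^3y_u&\text{gives}&C_u:\ y_u^2=-F_3(x_u).
\end{array}
\]
The complement of the three corresponding Gauss points in the $x$-line consists of two annuli and of discs containing at most one branch point each. On the annulus $-1<\val(x)<0$ the right side of the equation is a square, so its preimage is two annuli of length $1$. On the annulus $0<\val(x)<2$ it is $x$ times a square, so its preimage is one annulus of length $1$. Thus $\mathbf X$ smooths a curve of the stated type, with $\ell\equiv1$.

Every such curve arises. Indeed, $(C_v,\text{three points})$ has no moduli, and every pointed elliptic curve has a cubic model. The pencil spanned by the two branches on $C_w$ presents it as $y_w^2=F_4(x_w)$, with the branches over $x_w=0$.

A basis of $H$ is given by $\alpha_i=x^i\,dx/y$ for $i=0,1,2$. In the three systems of coordinates,
\[
\alpha_i=t^{1-i}\,\frac{x_w^{i-2}dx_w}{y_w}=\frac{x^idx}{y}=t^{2i-1}\,\frac{x_u^i\,dx_u}{y_u}.
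\]
For $m\in\{2,3\}$, let $h$ take the values $-1,0,m$ at $w,v,u$. The reductions of $\alpha_2$, $t^{m-1}\alpha_1$ and $t^{m+1}\alpha_0$ give a basis of $W_h$:
\[
\Bigl(\frac{dx_w}{y_w},\ \frac{x^2dx}{y},\ \varepsilon\,\frac{x_u^2\,dx_u}{y_u}\Bigr),\qquad
\Bigl(0,0,\frac{x_u\,dx_u}{y_u}\Bigr),\qquad\Bigl(0,0,\frac{dx_u}{y_u}\Bigr),
\]
where $\varepsilon=0$ for $m=2$ and $\varepsilon=1$ for $m=3$.

The slopes are $s(vw)=1$ and $s(wv)=-1$ on both parallel edges, $s(uv)=m$ and $s(vu)=-m$. Also, $\gamma_\pi(I)$ is $1$ if $v\in I$ and $0$ otherwise. Hence $\eta$ is given by
\[
\begin{array}{c|ccccccc}
I&\{w\}&\{v\}&\{u\}&\{w,v\}&\{w,u\}&\{v,u\}&V\\\hline
\eta(I)&1&4-m&m+1&3-m&m+2&4&3
\end{array}
\]

For $m=2$, the function $\eta$ is positive and simple. But $W_h$ is not simple, since its ranks on $\{w,v\}$ and $\{u\}$ are $1$ and $2$.

For $m=3$, the space $W_h$ has rank $3$ on the sets containing $u$ and rank $1$ on the other nonempty sets, so it is simple. But $\eta(\{w,v\})=0$. Moreover, whatever the gluing, the expected limit contains the three-dimensional space $H^0(\omega_{C_u}(3p^{uv}))$, whereas $\dim(W_h\cap\Omega_u)=2$.
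\end{proof}

The same smoothing contradicts \cite[Thm.~10.2(1)]{AEG}. That variety is built from the expected limits of slope-level pairs with $\eta$ positive. For such a pair on our graph, if $uv$ is upward then $0<\eta(\{w,v\})\le3+s(vu)$. So in any case $s(uv)\le2$, and the differentials have poles of order at most $3$ on $C_u$. This is a closed, $\bT$-invariant condition. The simple space $W_h$ for $m=3$ violates it, since $x_u^2\,dx_u/y_u$ has a pole of order $4$.

The gap is in the proof of \cite[Thm.~7.12]{AEG}, where rescaling of levels is used to make the gluing hyperplanes general. Rescaling makes each of them general, but not their collection. In the example, it fixes the ratio of the gluing constants on the two parallel edges.

\section{Fan structure on the cone of edge lengths}

\begin{lemma}\label{lem:tiling}
For each smoothing and each brick $B$, there is a function $h_B\colon V\to\Lambda$, unique up to constants, with $P_{W_{h_B}}\supseteq B$. The $W_{h_B}$ form the fundamental collection.
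\end{lemma}

\begin{proof}
Let $\delta_\bb$ be the Pl\"ucker coordinates of $j(H)$. Since $j(H)$ projects injectively to each block, the $q_\bb$ with $\delta_\bb\ne0$ have convex hull $\Delta_g$. By Lemmas~\ref{lem:initial} and~\ref{lem:jets}, $P_{W_h}$ is the cell selected by $h$ in the regular subdivision of $\Delta_g$ with heights $\val(\delta_\bb)$. A full-dimensional cell is selected by a unique $h$ up to constants. This $h$ solves a linear system with integer coefficients and constant terms in the divisible group $\Lambda$, so it may be taken in $\Lambda^V$. The cell is defined by inequalities $q(I)\le\nu_{W_h}(I)$ with integer bounds, so it is a union of bricks. Finally, the full-dimensional cells are those of the simple $W_h$.
\end{proof}

For given $X$, every $(\ell,\rho)$ comes from a smoothing with $\Lambda=\R$. Indeed, in a versal deformation of $X$ the nodes have equations $z_az_{\bar a}=t_e$, with the $t_e$ part of a system of parameters \cite[\S1]{DM}. We substitute $t_e=\rho_et^{\ell_e}$ over the field of Hahn series.

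\begin{proof}[Proof of Theorem~\ref{thm:variety}\textup{(1)}]
Fix a brick $B$ and an interior point $q$ of it. Let
\[
Z_B=\bigl\{(\ell,h)\in\R^E_{>0}\times(\R^V/\R)\ :\ \eta_{s,\pi}(I)\ge q(I)\text{ for all }I\bigr\},
\]
where $(s,\pi)$ is the slope-level pair of $(\ell,h)$. Given $\ell$, choose a smoothing with these edge lengths, with $\Lambda=\R$ and $(p,\rho)\in\bO$. By Theorem~\ref{thm:main}, $(\ell,h)\in Z_B$ if and only if $q\in P_{W_h}$, that is, $h=h_B$. So $Z_B$ is the graph of a function $\ell\mapsto h_B(\ell)$. Moreover, $\mathfrak S_\ell$ consists of the pairs of the $(\ell,h_B(\ell))$, and the one belonging to $B$ is the only one with $\eta\ge q$.

Next, $\eta_{s,\pi}(I)$ is upper semicontinuous in $(\ell,h)$. For the terms $s^+(a)$, this holds because the floor function is upper semicontinuous and $s^+(a)$ is nondecreasing in $s(a)$. By Lemmas~\ref{lem:initial} and~\ref{lem:res}, $\gamma_\pi(I)$ is the maximum of $q_\bb(I)$ over those nonzero Pl\"ucker coordinates of $\cF$ which minimize a function continuous in $h$. This set of minimizers can only shrink under a small change of $h$. So $Z_B$ is closed in $\{\ell>0\}$.

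Consider the finite rational arrangement of hyperplanes
\[
\ell_e=0,\qquad h(u)=h(v)\quad(u\ne v),\qquad h(u)-h(v)=n\ell_e\quad(e=\{u,v\},\ |n|\le N).
\]
The locus of a slope-level pair with $|s|\le N$ is a cell of it. By Lemma~\ref{lem:bound}, $Z_B$ is a union of such cells. Since $Z_B$ is closed, $h_B$ is linear on each of finitely many relatively closed convex cones covering $\R^E_{>0}$. It is therefore Lipschitz, and the closure of $Z_B$ is still a graph, over $\R^E_{\ge0}$. This closure supports a subfan of the arrangement, which projects bijectively onto a rational fan $\Sigma_B$ with support $\R^E_{\ge0}$. Two positive edge length functions lie in the same relatively open cone of $\Sigma_B$ exactly when they have the same pair for $B$. Take for $\Sigma$ the common refinement of the $\Sigma_B$.
\end{proof}

\section{The variety of limit canonical series}\label{sec:variety}

\subsection{Grassmannians and bricks}
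Let $U=\bigoplus_v H^0\bigl(\omega_{C_v}((N+1)\sum_{a\in\E_v}p^a)\bigr)$. By Lemma~\ref{lem:bound}, it contains every simple $W_h$. Take the integer $M$ of Lemma~\ref{lem:jets} so large that Taylor coefficients embed $U$ in $(k^M)^V$. Let $\Gr$ be the Grassmannian of $g$-dimensional subspaces of $(k^M)^V$. It contains the Grassmannian of $U$ as a closed $\bT$-invariant subvariety. Put $\Gr^B=\{W\in\Gr:P_W\supseteq B\}$.

Twist the natural linearization of the torus action by a rational interior point $q$ of $B$. By the Hilbert--Mumford criterion for tori \cite[Thm.~9.2]{Dol}, $W$ is semistable if and only if $q$ lies in its weight polytope $P_W$, and stable if and only if $q$ lies in the interior. Both mean $P_W\supseteq B$. So $\Gr^B$ is open and has a projective geometric quotient $\Gr^B/\bT$. We put
\[
Q=\prod_B\Gr^B/\bT\qquad\text{and}\qquad[\fX]=(\bT\cdot W_{h_B})_B\in Q.
\]

\subsection{Projectivity}

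\begin{proof}[Proof of Theorem~\ref{thm:variety}\textup{(2)}]
The stack of nodal curves is algebraic and locally of finite type \cite{Sta}. Choose a smooth morphism to it from a $k$-variety $S$, with a point $0\in S$ whose fiber is $X$. Passing to an \'etale neighborhood, extend the chosen smooth points of $X$ and their local parameters over $S$. Let $S^\circ\subseteq S$ be the locus of smooth fibers. Taylor coefficients of regular differentials define a morphism $S^\circ\to\Gr$. As $M\ge2g-1$, each space in its image projects injectively to each block, and so has polytope $\Delta_g$. We thus get a morphism $S^\circ\to Q$. Let $Y\subseteq S\times Q$ be the closure of its graph. We claim that $\bV$ is the fiber $Y_0$.

Let $\fX$ be a smoothing. The ring $R$ is henselian of residue characteristic zero, so it contains $k$ as a coefficient field, and $\fX$ is pulled back along an arc $\operatorname{Spec}R\to S$ centered at $0$. The generic point of the arc maps to $j(H)\in\Gr(K)$. For each $B$, the translate $t^{-h_B}j(H)$ specializes to $W_{h_B}\in\Gr^B$, by Lemmas~\ref{lem:initial} and~\ref{lem:jets}. So the arc lifts to $Y$ with center $(0,[\fX])$.

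Conversely, each point of $Y_0$ is the center of an arc $\operatorname{Spec}k[[t]]\to Y$ with generic point over $S^\circ$. Pulling back the family, and passing to the completed algebraic closure, we get a smoothing $\fX$. Since $Q$ is separated, the given point is $(0,[\fX])$.
\end{proof}

\subsection{Strata associated to cones}

\begin{proof}[Proof of Theorem~\ref{thm:variety}\textup{(3)}]
Let $(s_B,\pi_B)$ be the pair belonging to $B$ on $\mathring\sigma$, and put
\[
\Phi_\sigma(\rho)=\bigl(\bT\cdot W_{s_B,\pi_B}(\rho)\bigr)_B .
\]
For $\rho\in\bO_X$, Theorem~\ref{thm:main} shows that this is $[\fX]$ for each smoothing with leading coefficients $\rho$ and $\ell\in\mathring\sigma$, and such smoothings exist. It is a morphism, as the $W_{s_B,\pi_B}(\rho)$ are kernels of constant dimension $g$.

Let $\tau$ be a face of $\sigma$ meeting $\R^E_{>0}$. Take $\ell'\in\mathring\tau$, an integral $\ell\in\mathring\sigma$, and $\rho\in\bO_X$. The curve $t\mapsto\rho t^\ell$ in $\Gm^E$ passes through $\rho$, so its generic point lies in $\bO_X$. We show that $\Phi_\tau(\rho t^\ell)$ specializes to $\Phi_\sigma(\rho)$ as $t\to0$, working over the field $K$ of Hahn series.

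Fix $B$. Put $h=h_B(\ell)$ and $h'=h_B(\ell')$, with pairs $(s,\pi)$ and $(s',\pi')$. Since $h_B$ is linear on $\sigma$, the point $(\ell'+\epsilon\ell,h'+\epsilon h)$ has pair $(s,\pi)$ for every $\epsilon>0$. Taking $\epsilon$ small gives $s\le s'$ and, by Lemmas~\ref{lem:initial} and~\ref{lem:res},
\[
\cG_\pi=\cF_{h'+\epsilon h}=(\cG_{\pi'}\otimes K)_h .
\]

Let $L=W_{s',\pi'}(\rho t^\ell)\subseteq U\otimes K$, and let $\beta\in L$ with $t^{-h}\beta$ integral. By the last display, the reduction of $t^{-h}\beta$ has residues in $\cG_\pi$. For each arrow $a=uv$ which is integer for $s'$, the coefficients $\lambda'$ defined by $s'$ satisfy
\[
t^{-h(u)}\lambda'_a(\beta)=-\rho_a^{s'(a)}\;t^{\,s'(a)\ell_a-h(u)+h(v)}\;t^{-h(v)}\lambda'_{\bar a}(\beta).
\]
For horizontal arrows, this is (R3). If $s'(a)>s(a)$, then $s'(a)=s(a)+1$, the arrow is integer for $s'$, and the middle exponent is positive. So the reduction satisfies the pole bound given by $s$. If $a$ is integer for $s$, then $s'=s$ on $a$ and $\bar a$, the middle exponent is zero, and we obtain \eqref{eq:glue}. Hence $L_h\subseteq W_{s,\pi}(\rho)$. Both spaces have dimension $g$, so they are equal, and Lemma~\ref{lem:initial} gives the required specialization.
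\end{proof}

\begin{thebibliography}{BCGGM18}

\bibitem[AE24]{AE} O.~Amini and E.~Esteves, \emph{Tropicalization of linear series and tilings by polymatroids}, arXiv:2405.04306.

\bibitem[AEG24a]{AEG} O.~Amini, E.~Esteves and E.~Garcez, \emph{Limit canonical series}, arXiv:2410.13543.

\bibitem[AEG24b]{AEGr} O.~Amini, E.~Esteves and E.~Garcez, \emph{Residue polytopes}, arXiv:2410.13554.

\bibitem[BCGGM18]{BCGGM} M.~Bainbridge, D.~Chen, Q.~Gendron, S.~Grushevsky and M.~M\"oller, \emph{Compactification of strata of Abelian differentials}, Duke Math. J. 167 (2018).

\bibitem[BL85]{BL} S.~Bosch and W.~L\"utkebohmert, \emph{Stable reduction and uniformization of abelian varieties I}, Math. Ann. 270 (1985).

\bibitem[BPR13]{BPR} M.~Baker, S.~Payne and J.~Rabinoff, \emph{On the structure of non-Archimedean analytic curves}, Contemp. Math. 605 (2013).

\bibitem[CG01]{CG} M.~Coppens and L.~Gatto, \emph{Limit Weierstrass schemes on stable curves with 2 irreducible components}, Rend. Lincei Mat. Appl. 12 (2001).

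\bibitem[DM69]{DM} P.~Deligne and D.~Mumford, \emph{The irreducibility of the space of curves of given genus}, Publ. Math. IH\'ES 36 (1969).

\bibitem[Dol03]{Dol} I.~Dolgachev, \emph{Lectures on invariant theory}, Cambridge University Press, 2003.

\bibitem[Edm70]{Edm} J.~Edmonds, \emph{Submodular functions, matroids, and certain polyhedra}, in Combinatorial structures and their applications, Gordon and Breach, 1970.

\bibitem[EH87]{EH} D.~Eisenbud and J.~Harris, \emph{Existence, decomposition, and limits of certain Weierstrass points}, Invent. Math. 87 (1987).

\bibitem[EM02]{EM} E.~Esteves and N.~Medeiros, \emph{Limit canonical systems on curves with two components}, Invent. Math. 149 (2002).

\bibitem[ES07]{ES} E.~Esteves and P.~Salehyan, \emph{Limit Weierstrass points on nodal reducible curves}, Trans. Amer. Math. Soc. 359 (2007).

\bibitem[Kap93]{Kap} M.~Kapranov, \emph{Chow quotients of Grassmannians I}, Adv. Soviet Math. 16 (1993).

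\bibitem[Lov77]{Lov} L.~Lov\'asz, \emph{Flats in matroids and geometric graphs}, in Combinatorial surveys, Academic Press, 1977.

\bibitem[Sta]{Sta} \emph{The Stacks project}, chapter ``Moduli of curves''.

\bibitem[TT22]{TT} M.~Temkin and I.~Tyomkin, \emph{Reduction and lifting problem for differential forms on Berkovich curves}, Adv. Math. 397 (2022).

\end{thebibliography}

\end{document}
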